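\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\ep}{\varepsilon}
\newcommand{\Pmk}{\mathcal P^-_k}
\newcommand{\Ppk}{\mathcal P^+_k}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\parindent=0pt

\title[Truncated Laplacians: a short proof]{Truncated Laplacians: a short proof of the minimum principle and its consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birindelli, Galise and Ishii showed that, in an intersection of balls of equal radius, two generalized principal eigenvalues of the sum of the $k$ smallest eigenvalues of the Hessian coincide and are the exact threshold for the minimum principle. For $k=1$ they deduced the solvability of the Dirichlet problem and the existence of a principal eigenfunction. We give a short proof of these results under the original hypotheses. It includes the case of $k\geq2$ and nonsmooth boundary, where the Hopf lemma used in the original argument can fail.
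\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the Dirichlet problem
\begin{equation}\label{dir}
\left\{\begin{array}{ll}
F[u]+\mu u=f(x)&\text{in }\Omega\\
u=0&\text{on }\partial\Omega,
\end{array}\right.
\qquad F[u]:=\Pmk(D^2u)+H(x,\nabla u).
\end{equation}
Here $1\leq k<N$, and $\Pmk(X)$, $\Ppk(X)$ are the sums of the $k$ smallest and of the $k$ largest eigenvalues of a symmetric $N\times N$ matrix $X$. Differential inequalities are understood in the viscosity sense. The Hamiltonian $H\in C(\Omega\times\R^N)$ satisfies, for a constant $b\geq 0$ and a modulus of continuity $\omega$,
\begin{gather}
|H(x,\xi)|\leq b|\xi|,\qquad H(x,t\xi)=tH(x,\xi)\quad\text{for }t\geq0,\label{H1}\\
|H(x,\xi)-H(y,\xi)|\leq\omega\big(|x-y|(1+|\xi|)\big).\label{H2}
\end{gather}
The domain $\Omega\subset\R^N$ is a ``hula hoop'' domain in the sense of Birindelli, Galise and Ishii \cite{BGI}: for some $R>0$ and some nonempty $Y\subset\R^N$,
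\begin{equation}\label{hula}
\Omega=\bigcap_{y\in Y}B_R(y),\qquad\text{and we suppose that}\quad bR<k.
\end{equation}
Conditions \eqref{H1}--\eqref{hula} are in force throughout. We require neither smoothness of $\partial\Omega$ nor Lipschitz continuity of $H$ in $\xi$.

\begin{definition}
The \emph{minimum principle holds at level $\mu$} if
\[
F[u]+\mu u\leq0\ \text{ in }\Omega,\quad\liminf_{x\to\partial\Omega}u\geq0
\quad\Longrightarrow\quad u\geq0\ \text{ in }\Omega.
\]
\end{definition}

Two generalized principal eigenvalues, modelled on that of Berestycki, Nirenberg and Varadhan \cite{BNV}, are considered in \cite{BGI}:
\begin{align*}
\mu_k^-&=\sup\{\mu:\ \exists\,w\in USC(\Omega),\ w<0\text{ in }\Omega,\ F[w]+\mu w\geq0\text{ in }\Omega\},\\
\ol\mu_k^-&=\sup\{\mu:\ \exists\,w\in USC(\ol\Omega),\ w<0\text{ in }\ol\Omega,\ F[w]+\mu w\geq0\text{ in }\Omega\}.
\end{align*}
We shall prove the main theorem of that paper together with its two consequences, that is, Theorems 4.4, 5.2 and 5.3 of \cite{BGI} (we always refer to the arXiv version):
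\begin{enumerate}
\item $\mu_k^-=\ol\mu_k^-$, and the minimum principle holds exactly at the levels $\mu<\mu_k^-$ (Theorem~\ref{main} below);
\item for $k=1$, problem \eqref{dir} has a Lipschitz solution if $\mu<\mu_1^-$ or if $f\leq0$ (Theorem~\ref{exist});
\item for $k=1$, the value $\mu_1^-$ has a negative Lipschitz eigenfunction (Theorem~\ref{eigen}).
\end{enumerate}

In \cite{BGI} all three statements rest on one long construction, Proposition 4.6. A subsolution is dilated and sup-convolved, a sequence of problems with perturbed Hamiltonians is solved, and the perturbation is removed by a blow-up argument and relaxed limits. A second blow-up, as $\mu\nearrow\ol\mu_k^-$, then shows that the minimum principle fails at $\ol\mu_k^-$.

We avoid this construction by starting from the minimum principle itself, rather than from the inequality $\mu<\ol\mu_k^-$. The minimum principle at a fixed level $\mu$ bounds a Perron family, and the envelope of that family, shifted by a constant, shows that $\mu<\ol\mu_k^-$. The domain, the Hamiltonian and $\mu$ are never approximated in this argument. Statement (1) becomes the cycle
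\begin{equation}\label{cycle}
\mu<\mu_k^-\ \Longrightarrow\ \text{minimum principle at level }\mu\ \Longrightarrow\ \mu<\ol\mu_k^-\ \Longrightarrow\ \mu<\mu_k^-,
\end{equation}
and the same envelope is the barrier needed for (2).

The first implication requires some care. In \cite{BGI} it is deduced from a Hopf lemma which is proved there for $C^2$ domains. We show that the lemma remains true for $k=1$ without smoothness, but it can fail at a corner when $k=2$ (Example~\ref{cone}). A weaker boundary estimate, Proposition~\ref{ratio}, always holds and is sufficient. It is immediate if $k=1$ or $\partial\Omega$ is $C^2$. The remaining case, which the argument of \cite{BGI} does not cover, is the only technical part of this paper, and it plays no role in (2) and (3).

\medskip
Several ideas are borrowed. Taking the supremum of all subsolutions, and normalizing them if they are unbounded, comes from Berestycki, Capuzzo Dolcetta, Porretta and Rossi \cite[Proposition 3.2]{BCPR}. They do this in domains shrinking to $\Omega$ and obtain the boundary condition in the viscosity sense; our observation is that the quadratic barriers of \cite{BGI} allow one to do it directly in $\Omega$. Lemma~\ref{comp} and the normalization producing the eigenfunction follow Birindelli and Demengel \cite{BD}. Sections \ref{lipschitz} and \ref{existence} are streamlined forms of the corresponding arguments in \cite{BGI}. The use of concave powers of supersolutions is classical, and appears for these operators in \cite{BGI2}. The infimum over balls of variable radius in Section~\ref{corners} adapts a device of Caffarelli \cite{C}. For later work on existence and regularity, not used here, see \cite{BGI3,CF}. The only results we quote are standard facts from \cite{CIL}.

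\medskip
Section~\ref{barriers} contains the comparison lemma and the boundary estimates, and Section~\ref{lipschitz} the Lipschitz bound. Statement (1) is proved in Section~\ref{demi}, and (2) and (3) in Section~\ref{existence}. Section~\ref{corners} deals with corners.

\section{Barriers, comparison, Hopf lemma}\label{barriers}

To work with positive functions we set
\[
G[u]:=-F[-u]=\Ppk(D^2u)-H(x,-\nabla u).
\]
Then $\mu_k^-$ and $\ol\mu_k^-$ are the suprema of the $\mu$ for which $G[u]+\mu u\leq0$ has a solution that is lower semicontinuous and positive in $\Omega$, respectively in $\ol\Omega$. Let $\cU$ be the set of nonnegative upper semicontinuous functions on $\ol\Omega$ that vanish on $\partial\Omega$. Since the positive part of a subsolution is a subsolution, the minimum principle at level $\mu$ is equivalent to
\begin{equation}\label{MP}
v\in\cU,\quad G[v]+\mu v\geq0\ \text{ in }\Omega\quad\Longrightarrow\quad v\equiv0.\tag{M$_\mu$}
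\end{equation}
For a subspace $W\subset\R^N$, let $\xi_W$ be the orthogonal projection of $\xi$ on $W$, and let $\tr_WX$ be the trace of the quadratic form $X$ restricted to $W$. Recall that $\Ppk(X)=\max_{\dim W=k}\tr_WX$. We write $d(x)=\operatorname{dist}(x,\partial\Omega)$.

We use the following facts about the equation $G[u]+\mu u=g$ with $g$ continuous, and the analogues of (V2), (V3) for supersolutions. Their proofs do not depend on the sign of $\mu$. Stars denote semicontinuous envelopes.
\begin{itemize}
\item[(V1)] \cite[Lemma 3.1, Theorem 3.2]{CIL}. Let $v$ and $-u$ be upper semicontinuous on the closure of a bounded open set $D$, and let $(x_n,y_n)$ maximize $v(x)-u(y)-\frac n2|x-y|^2$ on $\ol D\times\ol D$. Along a subsequence, $x_n$ and $y_n$ tend to a maximum point $\hat x$ of $v-u$, with $n|x_n-y_n|^2\to0$, $v(x_n)\to v(\hat x)$ and $u(y_n)\to u(\hat x)$. If $x_n,y_n\in D$, there are matrices $X_n\leq Y_n$ with $(n(x_n-y_n),X_n)\in\ol J^{2,+}v(x_n)$ and $(n(x_n-y_n),Y_n)\in\ol J^{2,-}u(y_n)$.
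\item[(V2)] \cite[Lemmas 4.2, 6.1, Remark 6.3]{CIL}. If $\cS$ is a uniformly bounded family of subsolutions, then $(\sup\cS)^*$ is a subsolution. So is the upper relaxed limit of a uniformly bounded sequence of subsolutions whose right-hand sides converge uniformly to $g$.
\item[(V3)] \cite[Lemma 4.4 and its proof]{CIL}. If $v$ is a subsolution and $v_*$ fails to be a supersolution at $x_0$, there is a subsolution $\tilde v\geq v$ with $\tilde v\not\equiv v$. It can be chosen to differ from $v$ only at points arbitrarily close to $x_0$, where it takes values arbitrarily close to $v_*(x_0)$.
\end{itemize}

\begin{lemma}\label{comp}
Let $\mu<\rho$ and let $E\subset\Omega$ be compact. Suppose that $v\in USC(\Omega)$ and $0<u\in LSC(\Omega)$ satisfy
\[
G[v]+\mu v\geq0,\quad G[u]+\rho u\leq0\quad\text{in }\Omega\setminus E,
\qquad\limsup_{x\to\partial\Omega}\frac vu\leq0.
\]
Then $v\leq tu$ in $\Omega$, where $t=\max_Ev^+/u$, and $t=0$ if $E=\emptyset$.
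\end{lemma}

\begin{proof}
Otherwise the upper semicontinuous function $v^+/u$ has a positive maximum, and the set $K$ where it is attained is a compact subset of $\Omega\setminus E$. Multiplying $u$ by a constant, we may assume that $v\leq u$, with equality exactly on $K$. Apply (V1) with $K\subset D\subset\subset\Omega\setminus E$, so that $\hat x\in K$. Since $\Ppk(X_n)\leq\Ppk(Y_n)$, condition \eqref{H2} gives
\[
\rho u(y_n)-\mu v(x_n)\leq\omega\big(|x_n-y_n|+n|x_n-y_n|^2\big).
\]
In the limit $(\rho-\mu)u(\hat x)\leq0$, a contradiction.
\end{proof}

Our barriers are
\[
\psi_y(x)=R^2-|x-y|^2\quad(y\in\ol Y),\qquad\psi=\min_{y\in\ol Y}\psi_y.
\]
The function $\psi$ is $2R$-Lipschitz on $\ol\Omega$ and vanishes on $\partial\Omega$. Also $|x-y|\leq R-d(x)$ for $x\in\Omega$, $y\in\ol Y$. Hence $Rd\leq\psi\leq2Rd$. With $\kappa=k-bR>0$ we have
\begin{equation}\label{psi}
\Ppk(D^2\psi_y)+b|\nabla\psi_y|\leq-2\kappa\quad\text{in }\Omega.
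\end{equation}

\begin{lemma}\label{upper}
If $m>0$, $v\in\cU$ and $G[v]\geq-m$, then $v\leq(2Rm/\kappa)\,d$.
\end{lemma}

\begin{proof}
A positive maximum of $v-(m/\kappa)\psi_y$ would be interior, and \eqref{psi} would give $-m\leq-2m$. Thus $v\leq(m/\kappa)\psi_y$ for every $y\in\ol Y$.
\end{proof}

\begin{lemma}[Hopf]\label{hopf}
Suppose that $k=1$ or that $\partial\Omega$ is $C^2$. If $u\geq0$, $u\not\equiv0$ and $G[u]\leq0$ in $\Omega$, then $u\geq cd$ for some $c>0$.
\end{lemma}

\begin{proof}
We may assume that $u>0$ on $E=\ol B_r(0)\subset\Omega$. The gauge $j(x)=\inf\{t>0:x\in t\Omega\}$ of the convex set $\Omega$ is $1/r$-Lipschitz and linear along rays. Since $x/j(x)\in\partial\Omega$ for $x\neq0$, we have $j\geq|x|/(2R)$ and $1-j\geq d/(2R)$.

Let $v=e^{-\alpha j}-e^{-\alpha}$, and let $\varphi$ touch $v$ from above at a point of $\Omega\setminus E$. There $|\nabla\varphi|\leq\alpha e^{-\alpha j}/r$, and the radial second derivative of $\varphi$ is at least $\alpha^2e^{-\alpha j}/(4R^2)$. If $k>1$, then $j$ is $C^2$ away from $0$, so also $D^2\varphi\geq-C\alpha e^{-\alpha j}I$. In both cases, for large $\alpha$,
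\[
G[\varphi]\geq\Big(\frac{\alpha^2}{4R^2}-C'\alpha\Big)e^{-\alpha j}\geq v.
\]
Lemma~\ref{comp} with $\mu=-1$ and $\rho=0$ gives $v\leq(u+\delta)/\min_Eu$ for every $\delta>0$. Finally, $v\geq\alpha e^{-\alpha}(1-j)\geq\alpha e^{-\alpha}d/(2R)$.
\end{proof}

\begin{proposition}\label{ratio}
Let $\mu>0$ and $0<\theta<1$. Suppose that $u>0$ and $v\in\cU$ satisfy $G[u]\leq0$ and $G[v]+\mu v\geq0$ in $\Omega$. Then $v/u^\theta\to0$ as $x\to\partial\Omega$.
\end{proposition}

If $k=1$ or $\partial\Omega$ is $C^2$, this follows from the last two lemmas, which give $v/u^\theta\leq Cd^{1-\theta}$. The general case is proved in Section~\ref{corners}.

\section{Lipschitz regularity}\label{lipschitz}

\begin{proposition}\label{lip}
Let $k=1$ and $M>0$. If $u\in LSC(\ol\Omega)$ satisfies $|u|\leq Md$ in $\ol\Omega$ and $G[u]\leq M$ in $\Omega$, then $u$ is Lipschitz in $\ol\Omega$ with constant $L=2Me^{2(b+1)R}$.
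\end{proposition}

\begin{proof}
Put $\alpha=b+1$, fix $z\in\Omega$, and let
\[
\varphi(x)=u(z)-\frac L\alpha\big(1-e^{-\alpha|x-z|}\big).
\]
In $\Omega\setminus\{z\}$ the radial second derivative gives $G[\varphi]\geq L(\alpha-b)e^{-\alpha|x-z|}\geq2M$, so $u-\varphi$ has no minimum there. This difference vanishes at $z$. It is nonnegative on $\partial\Omega$, where $\varphi\leq(M-Le^{-\alpha R})d(z)\leq0$. Hence $u(x)\geq\varphi(x)\geq u(z)-L|x-z|$ for all $x\in\ol\Omega$. For $z\in\partial\Omega$, the inequality $u(x)\geq u(z)-L|x-z|$ follows from $|u|\leq Md$.
\end{proof}

\section{Demi-eigenvalues}\label{demi}

\begin{theorem}\label{main}
Under \eqref{H1}--\eqref{hula} we have $0<\mu_k^-=\ol\mu_k^-<\infty$. The levels at which the minimum principle holds are exactly the numbers $\mu<\mu_k^-$.
\end{theorem}

The following proposition takes the place of \cite[Propositions 4.5 and 4.6]{BGI}.

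\begin{proposition}\label{perron}
If \eqref{MP} holds, there is $u_0\in LSC(\ol\Omega)$ such that $0\leq u_0\leq Cd$ and $G[u_0]+\mu u_0\leq-1$ in $\Omega$.
\end{proposition}

\begin{proof}
Let $\cS=\{v\in\cU:G[v]+\mu v\geq-1\}$, which contains $0$. Suppose that $v_n\in\cS$ and $\max v_n\to\infty$. By Lemma~\ref{upper}, $v_n/\max v_n\leq Cd$ for large $n$. The upper relaxed limit of these quotients therefore belongs to $\cU$ and has maximum $1$. By (V2) it violates \eqref{MP}.

So $\cS$ is uniformly bounded, and Lemma~\ref{upper} gives one constant $C$ such that $v\leq Cd$ for all $v\in\cS$. By (V2), $V=(\sup\cS)^*$ is the largest element of $\cS$. By (V3), $u_0=V_*$ is a supersolution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{psi}, $G[\psi_y+1]+\mu(\psi_y+1)\leq0$ for small $\mu>0$. Hence $0<\ol\mu_k^-\leq\mu_k^-$. We prove the first two implications in \eqref{cycle}.

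\smallskip
\emph{If $\mu<\mu_k^-$, then \eqref{MP} holds.} Since \eqref{MP} becomes stronger as $\mu$ increases, we may assume $\mu>0$. Choose $\rho>\mu$ and $u>0$ with $G[u]+\rho u\leq0$, and then $\theta\in(\mu/\rho,1)$. For positive test functions $\chi$, concavity of $t^\theta$ and homogeneity give $G[\chi^\theta]\leq\theta\chi^{\theta-1}G[\chi]$. Therefore
\[
G[u^\theta]+\theta\rho\,u^\theta\leq0,\qquad\theta\rho>\mu.
\]
If $v\in\cU$ and $G[v]+\mu v\geq0$, then $v/u^\theta\to0$ at $\partial\Omega$ by Proposition~\ref{ratio}. Lemma~\ref{comp} with $E=\emptyset$ gives $v\equiv0$.

\smallskip
\emph{If \eqref{MP} holds, then $\mu<\ol\mu_k^-$.} Take $u_0$ from Proposition~\ref{perron}. For small $\delta>0$ the function $u_0+\delta$ is positive on $\ol\Omega$, and
\[
G[u_0+\delta]+(\mu+\delta)(u_0+\delta)\leq-1+\delta(u_0+\mu+\delta)\leq0.
\]
Thus $\mu+\delta\leq\ol\mu_k^-$.

\smallskip
For finiteness, assume $\ol B_r(0)\subset\Omega$ and, as in \cite{BNV}, take $v=(s^+)^2$ with $s=r^2-|x|^2$. Where $s>0$ we have $G[v]\geq8r^2-4(k+br+2)s\geq-\mu s^2$ for large $\mu$. All other points are minima of $v$, so $G[v]\geq0$ there. Hence \eqref{MP} fails for large $\mu$.
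\end{proof}

\section{Existence}\label{existence}

In this section $k=1$, so that $\kappa=1-bR$.

\begin{theorem}\label{exist}
Let $f$ be bounded and continuous in $\Omega$. If $\mu<\mu_1^-$, or if $f\leq0$ and $\mu$ is arbitrary, then \eqref{dir} has a solution in ${\rm Lip}(\ol\Omega)$.
\end{theorem}

\begin{proof}
We solve $G[u]+\mu u=g:=-f$; then $-u$ solves \eqref{dir}. Put $m=\|g\|_\infty$. A nonnegative supersolution is $\ol u=mu_0$ in the first case, by Theorem~\ref{main} and Proposition~\ref{perron}, and $\ol u=0$ in the second. If $2\kappa K\geq m+|\mu|$, second derivatives in a direction orthogonal to $x-y$ give
\[
G[1-e^{K\psi_y}]+\mu(1-e^{K\psi_y})\geq(2\kappa K-|\mu|)e^{K\psi_y}\geq m.
\]
So $\ul u=1-e^{K\psi}$, the maximum of these functions, is a nonpositive subsolution. When $g\leq0$ we take $\ul u=0$ instead.

All supersolutions $w$ with $\ul u\leq w\leq\ol u$ satisfy the hypotheses of Proposition~\ref{lip} with the same $M$. Their infimum $u$ is therefore Lipschitz, vanishes on $\partial\Omega$, and is a supersolution by (V2). It is a subsolution where $u>\ul u$, by minimality and (V3). Where $u=\ul u$, a test function touching $u$ from above also touches $\ul u$, so the subsolution inequality holds there too.
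\end{proof}

\begin{theorem}\label{eigen}
There is $\phi\in{\rm Lip}(\ol\Omega)$, negative in $\Omega$ and zero on $\partial\Omega$, such that $F[\phi]+\mu_1^-\phi=0$ in $\Omega$.
\end{theorem}

\begin{proof}
Let $0<\mu_n\nearrow\mu_1^-$. The preceding proof gives Lipschitz solutions $u_n\geq0$ of $G[u_n]+\mu_nu_n=-1$ that vanish on $\partial\Omega$. They are positive in $\Omega$ by Lemma~\ref{hopf}. With $M_n=\max u_n$ we have $G[u_n]+(\mu_n+1/M_n)u_n\leq0$. Hence $\mu_n+1/M_n\leq\mu_1^-$, and $M_n\to\infty$.

It follows that $-\mu_1^-\leq G[u_n/M_n]\leq0$. By Lemma~\ref{upper} and Proposition~\ref{lip}, the functions $u_n/M_n$ are equi-Lipschitz. A subsequence converges uniformly to a Lipschitz function $u\in\cU$ with $\max u=1$ and $G[u]+\mu_1^-u=0$. Lemma~\ref{hopf} gives $u>0$ in $\Omega$, and we take $\phi=-u$.
\end{proof}

\section{Domains with corners, a boundary estimate}\label{corners}

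It remains to prove Proposition~\ref{ratio} when $k\geq2$ and $\partial\Omega$ is not smooth. The Hopf lemma is then unavailable.

\begin{example}\label{cone}
Let $N=3$, $k=2$, $H=0$, $R=1$ and $Y=\{|y|=1,\ y_3=1/2\}$. Writing $x=(x',x_3)$, we have $\Omega=\{|x|^2<x_3-\sqrt3\,|x'|\}$. The function $u=x_3^2-2|x'|^2$ satisfies $0<u<1$ and $G[u]=-2\leq-2u$ in $\Omega$. At $(0,0,t)$, however, $u=t^2$ while $d\geq\psi/2=(t-t^2)/2$.
\end{example}

We shall multiply a power of $u$ by a power of $\psi$. As $H$ is merely continuous in $\xi$, this requires a supersolution for the worst first order term, $+b|\nabla u|$. The next lemma provides one, up to an error which a concave power absorbs.

\begin{lemma}\label{infconv}
Let $u>0$ and $G[u]\leq0$ in $\Omega$. There are $U\in LSC(\Omega)$, with $0<U\leq u$, and constants $\eta,C>0$ with the following property. If $\varphi$ touches $U$ from below at a point where $\psi<\eta$, then at that point
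\begin{equation}\label{U}
\tr_WD^2\varphi+b|\nabla\varphi|\leq C|(\nabla\varphi)_W|\qquad\text{whenever }\dim W=k.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: construction.} Replacing $u$ by the supersolution $\min(u,\psi)$, we may assume $u\leq\psi$. Since $bR<k$, we can fix $\ep>0$ and then a small $\lambda\in(0,1)$ such that
\begin{equation}\label{choice}
(1+\lambda)b<k\ep,\qquad\ep R<1-\lambda.
\end{equation}
For $x\in\Omega$ define
\[
U(x)=\min_{w\in\ol\Omega,\ |a|\leq1}u\big(\Phi(x,w,a)\big),\qquad
\Phi(x,w,a)=\lambda x+(1-\lambda)w+\frac{\lambda\ep}2|x-w|^2a.
\]
The identity
\[
\psi_y(\lambda x+(1-\lambda)w)=\lambda\psi_y(x)+(1-\lambda)\psi_y(w)+\lambda(1-\lambda)|x-w|^2
\]
and the bound $d\geq\psi/(2R)$ show that $\Phi\in\Omega$ and
\begin{equation}\label{depth}
d(\Phi)\geq\frac\lambda{2R}\Big(\psi(x)+(1-\lambda-\ep R)|x-w|^2\Big).
\end{equation}
As $(w,a)$ ranges over a compact set, $U$ is positive and lower semicontinuous. The choice $w=x$ gives $U\leq u$. At a minimizing pair we thus have $u(\Phi)\leq\psi(x)$. Since $u$ is bounded away from zero on compact subsets of $\Omega$, \eqref{depth} shows that $|x-w|$ is as small as we please when $\psi(x)<\eta$ and $\eta$ is small.

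\smallskip
\emph{Step 2: the gradient.} Let $\varphi$ touch $U$ from below at $z$, with $\psi(z)<\eta$, and let $(w,a)$ be a minimizing pair for $z$. If $w=z$ or $|a|<1$, the point $\Phi(z,w,a)$ can be reached from every $x$ near $z$, by moving $w$ in the first case and $a$ otherwise. Then $\varphi$ has a local maximum at $z$, and \eqref{U} is clear.

So let $w\neq z$ and $|a|=1$, and take $w$ as the origin. Then $|z|$ is small. The constants below depend only on $k,b,\ep$. Put $r(x)=\ep|x|^2/2$ and $\tilde u(x)=u(\lambda x)$. We have
\begin{gather}
\Ppk(D^2\tilde u)\leq\lambda b|\nabla\tilde u|,\label{scaled}\\
\varphi(x)\leq\tilde u(x')\quad\text{if $x$ is near $z$ and }|x'-x|\leq r(x),\label{touch}
\end{gather}
with equality in \eqref{touch} for $x=z$ and $x'=z':=z+r(z)a$. In particular, $z$ is a local maximum point of $\varphi$ under the constraint $|z'-x|-r(x)\leq0$. The Lagrange multiplier rule gives
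\[
\nabla\varphi(z)=-tn,\qquad n=a+\ep z,\quad t\geq0.
\]

\emph{Step 3: the Hessian.} Fix $W$. We transfer $\varphi$ to $\tilde u$ by a map whose differential at $z$ is a similarity on $W$. Write $(a\otimes\zeta)\xi=(\zeta\cdot\xi)a$, and let $\zeta=z_W$, $s=|a+\ep\zeta|$. On a two-dimensional subspace $\Pi$ containing $a$ and $\zeta$ define
\[
L=(1+\ep a\cdot\zeta)I+\ep(a\otimes\zeta-\zeta\otimes a),
\]
and let $L=sI$ on $\Pi^\perp$. On $\Pi$ this is a multiple of a rotation, and $L^Ta=a+\ep\zeta$. Hence $L/s$ is orthogonal. Set $B=L-I-\ep a\otimes\zeta$, so that $B^Ta=0$. Since $s=1+\ep a\cdot\zeta+O(|z|^2)$, for unit vectors $\xi\in W$ we have
\begin{equation}\label{B}
B\xi=\ep(a\cdot\zeta)\xi-\ep(a\cdot\xi)\zeta+O(|z|^2),\qquad
\frac{|B\xi|^2}{r(z)}\leq C(|a_W|+|z|)^2\leq C'(|n_W|+|z|).
\end{equation}
Near $z$ define
\[
T(x)=x+r(x)A(x),\qquad A(x)=\frac{r(z)a+B(x-z)}{|r(z)a+B(x-z)|}.
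\]
At $z$ we have $A=a$ and $DA=B/r(z)$. Differentiating $|A|^2=1$ twice gives $a\cdot\partial_{\xi\xi}A=-|B\xi|^2/r(z)^2$. Consequently, at $z$ and for $|\xi|=1$,
\[
T=z',\qquad DT=I+\ep a\otimes z+B,\qquad DT^Ta=n,\qquad
a\cdot\partial_{\xi\xi}T=\ep-\frac{|B\xi|^2}{r(z)}.
\]
The matrix $DT(z)=I+O(|z|)$ is invertible and agrees with $L$ on $W$. By \eqref{touch}, $\chi=\varphi\circ T^{-1}$ touches $\tilde u$ from below at $z'$, and Step 2 gives $\nabla\chi(z')=-ta$. Let $(\xi_i)$ be an orthonormal basis of $W$. The chain rule, \eqref{scaled} and \eqref{B} yield
\begin{align*}
\tr_WD^2\varphi+b|\nabla\varphi|
&=s^2\tr_{LW}D^2\chi-t\sum_{i=1}^ka\cdot\partial_{\xi_i\xi_i}T+tb|n|\\
&\leq t\big(s^2\lambda b-k\ep+b|n|+C|z|\big)+Ct|n_W|.
\end{align*}
Both $s$ and $|n|$ are $1+O(|z|)$, so by \eqref{choice} the expression in parentheses is negative if $\eta$ is small. As $t|n_W|=|(\nabla\varphi)_W|$, this proves \eqref{U}.
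\end{proof}

\begin{proof}[Proof of Proposition~\ref{ratio}]
Take $U,\eta,C$ from Lemma~\ref{infconv}. Let $\sigma=(1-\theta)/2$ and
\[
V=(U+\delta)^\theta(\psi+\delta)^\sigma,\qquad0<\delta<\eta.
\]
Suppose that $\varphi$ touches $V$ from below at a point $x$ with $\psi(x)<\eta$. Choose $y$ with $\psi_y(x)=\psi(x)$, put $h=\psi_y+\delta$, and write $\varphi=\chi^\theta h^\sigma$ near $x$. Then $\chi-\delta$ touches $U$ from below at $x$. With $p=\nabla\chi/\chi$ and $q=\nabla h/h$, for any $k$-dimensional $W$,
\[
\frac{\tr_WD^2\varphi}\varphi=\theta\frac{\tr_WD^2\chi}\chi+\sigma\frac{\tr_WD^2h}h
+|\theta p_W+\sigma q_W|^2-\theta|p_W|^2-\sigma|q_W|^2.
\]
Since $\theta+\sigma=1-\sigma$, the Cauchy--Schwarz inequality bounds the sum of the last three terms by $-\sigma\theta|p_W|^2$. Also $|\nabla\varphi|/\varphi\leq\theta|p|+\sigma|q|$. From \eqref{U}, \eqref{psi} and $h(x)\leq2\eta$ we get
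\[
\frac{\tr_WD^2\varphi+b|\nabla\varphi|}\varphi
\leq\theta\big(C|p_W|-\sigma|p_W|^2\big)-\frac{2\kappa\sigma}{h}
\leq\frac{C^2}{4\sigma}-\frac{\kappa\sigma}\eta.
\]
After decreasing $\eta$, we therefore have $G[V]+(\mu+1)V\leq0$ outside the compact set $E=\{x\in\Omega:\psi\geq\eta\}$, for every $\delta\in(0,\eta)$. Moreover $v/V\to0$ at $\partial\Omega$, because $V\geq\delta^{\theta+\sigma}$. On $E$ the function $V$ has a positive lower bound independent of $\delta$. Lemma~\ref{comp} thus gives $v\leq C'V$ with $C'$ independent of $\delta$. Letting $\delta\to0$, we conclude that $v\leq C'u^\theta\psi^\sigma$.
\end{proof}

\end{document}
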